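\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\rd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Dual isomonodromic deformations and the nodes of the spectral curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonians found by Sanguinetti and Woodhouse for the JMMS equations are extended to Jacobian bundles over families of nodal plane curves, with singularities of any order and ramification at infinity. We show that their Poisson brackets are sums of explicit terms, one for each node. When there are no nodes they are in involution, and their time-independent flows are isomonodromic deformations of both members of a dual pair of linear systems.
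\end{abstract}

\section{Introduction}

We consider the isomonodromic deformations of a linear system
\begin{equation}
\hbar\,\frac{\rd\Phi}{\rd w}=Z(w)\Phi \label{system}
\end{equation}
on $\CP_1$, and their description in terms of the spectral curve $\det(z-Z(w))=0$. Here $Z$ is a rational $r\times r$ matrix and $\hbar$ is a nonzero constant. Following \cite{JMU,Y1}, we call a deformation with parameter $t$ isomonodromic when
\begin{equation}
\hbar\,\p_tZ=[M,Z]+\hbar\,\p_wM \label{iso}
\end{equation}
for a rational matrix $M$ whose poles lie among the singularities of \eqref{system}. Infinity is always counted as a singularity.

The JMMS equations \cite{JMMS} arise when $Z$ has simple poles with residues of rank one, and a finite limit with distinct eigenvalues at infinity. Harnad \cite{H} found that they also deform a dual system, in which the poles and those eigenvalues change places. Sanguinetti and Woodhouse \cite{SW} gave this a geometric form. The two systems share a spectral curve, which they take to be smooth, and a line bundle on it. The curves, the line bundles and certain frames at infinity make up a symplectic manifold. On it the JMMS equations are the flows of time-independent Hamiltonians in involution.

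Parts of this picture have since been established more generally. Woodhouse \cite{W} extended the duality to the generic systems of \cite{JMU}, with Hamiltonians on a space obtained from a loop group. Boalch \cite{B} extended it to simply-laced systems, and Yamakawa \cite{Y1} to a wide class of unramified ones. Alameddine and Marchal \cite{AM} compared the Hamiltonians of one dual pair, of ranks two and three. For a single system, time-dependent Hamiltonians are known for generic singularities \cite{BHH} and for unramified ones \cite{Y2}. For generic ramified singularities there are the tau function of Bertola and Mo \cite{BM} and the closed two-form of Inaba \cite{I}. As far as we know, the Hamiltonian system on the Jacobian bundle has not been constructed beyond the JMMS case, or for curves with nodes.

Here we construct it for plane curves with any number of nodes and with singularities of any order and ramification at infinity. Leading terms may coincide, and ramified poles may move. Let $\Sigma$ be the normalization of the curve. The times $t_k$ parametrize the values $a$ of $w$ at the points at infinity $y\in\Sigma$, and the principal parts $Q$ of $\int z\,\rd w$ there. A framed line bundle on $\Sigma$ has a Szeg\H{o} kernel $S$, whose regular part on the diagonal is a 1-form $J$. The Hamiltonians are
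\begin{equation}
h_k=\sum_y\Res_y\Bigl(\hbar f_kJ-\p_kQ\;z\,\rd w+\tfrac12\,\p_ka\;z^2\rd w\Bigr),
\qquad f_k=\p_kQ-z\,\p_ka\,. \label{ham}
\end{equation}
Our main result, Theorem \ref{main}, is that
\begin{equation}
\{h_k,h_l\}=\hbar^2\sum_{\rm nodes}
\frac{\rho_k(p_+,p_-)\rho_l(p_-,p_+)-\rho_l(p_+,p_-)\rho_k(p_-,p_+)}
{\rd w(p_+)\,\rd z(p_-)-\rd z(p_+)\,\rd w(p_-)}\,, \label{bracket}
\end{equation}
where $p_\pm$ are the two points of $\Sigma$ over a node and
\begin{equation}
\rho_k(p,q)=\sum_y\Res_y\;f_k(\cdot)\,S(p,\cdot)\,S(\cdot,q)\,. \label{rho}
\end{equation}
If there are no nodes, the Hamiltonians commute, and they generate isomonodromic deformations of both \eqref{system} and its dual. For the JMMS equations, this is the theorem of \cite{SW} at fixed exponents. In \S\ref{nodes} we show that the absence of nodes cannot be dropped from either conclusion.

The construction is local on the space of curves. It uses one open condition at infinity, which is stated in \S\ref{curve} and places no restriction on the irregular type. We treat only systems that come from a line bundle on $\Sigma$.

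The phase space is modelled on that of \cite{SW}, which builds on \cite{AHH}. The residue formula for its symplectic form is of the kind introduced by Krichever and Phong \cite{KP}. The recovery of a dual pair of matrices from two functions on a curve is in \cite{BG}. The Szeg\H{o} kernel is used in \cite{BKS} to obtain eigenvectors and action-angle variables for matrices with simple poles.

\section{The spectral curve}\label{curve}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$. Let $w,z$ be nonconstant meromorphic functions on it, of degrees $r$ and $n$. A point $y$ where $w$ or $z$ is infinite is a {\em puncture}, and the values $a=w(y)$ are the {\em poles}. We assume that $(w,z)$ immerses the complement of the punctures in $\C^2$, and is injective apart from transversal double points, none of which lies over a pole. At such a {\em node} $\{p_+,p_-\}$ we have
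$$\varpi=\rd w(p_+)\,\rd z(p_-)-\rd z(p_+)\,\rd w(p_-)\neq0\,.$$

At a pole, put $x=w-a$, or $x=1/w$ if $a=\infty$. Near a puncture over $a$, choose a coordinate $\xi$ with $x=\xi^e$, and write
\begin{equation}
z\,\rd w=\rd Q+\ell\,\frac{\rd\xi}{\xi}+\eta(\xi)\,\rd\xi\,,
\qquad Q\in\xi^{-1}\C[\xi^{-1}]\,, \label{expand}
\end{equation}
with $\eta$ holomorphic. The $e$ branches that meet at the puncture are {\em singular sheets} over $a$. On the singular sheet $i$, we write $z\,\rd w=\lambda_i\,\rd x$, and denote $Q$ and $e$ by $Q_i$ and $e_i$. The symbol $\ord$ means the order in $x$ of a Puiseux series.

Put $b=z(y)$, $w_y=w-a$ and $z_y=z-b$, with the convention that subtracting $\infty$ has no effect. We assume that the curve is {\em separated}, in the following sense.
\begin{itemize}
\item[(S1)] At each puncture, $w_yz_y$ has at most a simple zero.
\item[(S2)] Distinct singular sheets over the same pole satisfy
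$$1+\ord(\lambda_i-\lambda_j)\le\min(1/e_i,1/e_j)\,.$$
\end{itemize}
Whatever the $Q$s and $\ell$s may be, both conditions hold when the numbers $\eta(0)$ are generic.

Now let the $a$s and $Q$s depend holomorphically on times $t_1,\dots,t_m$ in a small ball $\cT$, with $e$ and $\ell$ fixed, and with $t\mapsto(a,Q)$ an immersion. We write $\p_k$ for $\p/\p t_k$ at fixed $\xi$, and take $\p_ka=0$ at $a=\infty$. We require the family to be {\em admissible}, meaning that the following have pole orders independent of $t$:
\begin{itemize}
\item the differences $Q_i-Q_j$ over each pole;
\item $Q$, at each puncture where $b=\infty$;
\item $Q-bw$ at the other punctures, where $b(t)$ is the coefficient of $w$ in $Q$.
\end{itemize}
In particular, if one of these vanishes for some $t$, it does so for all $t$. It follows that
\begin{equation}
\p_k(Q_i-Q_j)=O\bigl(x(\lambda_i-\lambda_j)\bigr),\qquad
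\p_kQ_i=O(x\lambda_i)\,. \label{adm}
\end{equation}
The orders of $\lambda_i-\lambda_j$ and of $z_y$ are the same on all nearby curves with these data. Indeed, each is either fixed by the $Q$s and $\ell$s, or is, by separation, the lowest order that the $\eta$ terms can contribute.

\begin{prop}\label{moduli}
The deformations of $(\Sigma,w,z)$ with data in $\cT$ form, near $\Sigma$, a manifold $\cP$ of dimension $g+m$ that submerses onto $\cT$. The map
$$\delta\mapsto\mu=\delta z\,\rd w-\delta w\,\rd z$$
identifies its tangent vectors with the 1-forms that are holomorphic away from the punctures and have there the principal parts of $\sum\delta t_k\,\rd f_k$.
\end{prop}

\begin{proof}
Remove small discs around the punctures, and thicken the rest of the immersed curve to a surface in which it is embedded. At each puncture attach a chart $(\xi,\zeta)$ by
$$x=\xi^e,\qquad z\,\rd w=\rd Q+\zeta\,\rd\xi/\xi\,,$$
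using $a(t)$ and $Q(t)$. This gives a family of open surfaces over $\cT$, with $\Sigma$ a compact curve in one of them. The form $\rd z\wedge\rd w=\rd\zeta\wedge\rd\xi/\xi$ identifies its normal bundle with $K(\sum y)$, which has vanishing $H^1$.

By Kodaira's stability theorem \cite{K}, the nearby compact curves therefore form a manifold that submerses onto $\cT$. Its tangent vectors are the first-order deformations, and those tangent to a fibre are the sections of the normal bundle. The values $\zeta(y)$ sum to zero. Their derivatives along a fibre are the residues of $\mu$, which are otherwise arbitrary. So the conditions $\zeta(y)=\ell$ cut out a manifold of the stated dimension.

Varying \eqref{expand} at fixed $\xi$ gives $\mu=\rd(\delta Q-z\,\delta a)+\delta\eta\,\rd\xi$. Over a finite pole, $z$ has a pole of higher order than $\delta Q$. So $\mu$ is holomorphic only when $\delta a=0$ and $\delta Q=0$, and hence $\mu$ determines $\delta$.
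\end{proof}

The {\em dual} curve is $(\Sigma,z,-w)$. Its tangent vectors are given by the same forms $\mu$.

\begin{lemma}\label{symm}
The dual curve is separated, and $\cP$ is an admissible family for it, with the same times.
\end{lemma}

\begin{proof}
Condition (S1) is symmetric, and (S2) is a condition on
$$x(\lambda_i-\lambda_j)=\pm w_y(z_i-z_j)\,.$$
So we must consider $z_y(w_i-w_j)$ for two singular sheets of the projection $z$ over the same $b$.

Suppose first that the sheets tend to the same point $(a,b)$, and that $w_y$ has the same leading term on both. Then they are inverse to two sheets of $w$ on which $z_y\sim c\,w_y^{\kappa}$, with the same $c$ and the same $\kappa\ne0$. By the mean value theorem, $z_y(w_i-w_j)$ and $w_y(z_i-z_j)$ have the same order of magnitude along either sheet. So (S2) carries over.

In every other case, $z_y(w_i-w_j)$ is at least as large as $w_yz_y$ on each of the two sheets, and (S2) follows from (S1). Its order is then determined by those of $w_y$ and $z_y$.

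Which case occurs is decided by orders that are constant on $\cP$. So the dual orders are constant too. The dual exponent is $\Res(-w\,\rd z)=\ell$. Finally, the last part of the previous proof shows that $\mu$ is holomorphic exactly when the dual data $(b,\tilde Q)$ are unchanged. These are therefore functions of $t$, and they immerse $\cT$.
\end{proof}

\section{Line bundles}\label{bundles}

Let $L\to\Sigma$ be a line bundle of degree $g-1$ with $H^0(L)=0$, and put $L^\vee=K\otimes L^{-1}$. The Szeg\H{o} kernel $S(p,q)$ is the unique section of $L\boxtimes L^\vee$ whose only singularity is a simple pole of residue one on the diagonal \cite{F}.

Let $D_w$ and $D_z$ be the polar divisors of $w$ and $z$. The direct image $w_*L$ has no cohomology, so $w_*L(D_w)$ is trivial of rank $r$. Now $(w(p)-w(q))S(p,q)$ is a holomorphic section of $L(D_w)\boxtimes L^\vee(D_w)$. Hence
\begin{equation}
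\psi^*(q)\,\psi(p)=\bigl(w(p)-w(q)\bigr)S(p,q)\,, \label{szego}
\end{equation}
where $\psi$ is a column whose entries are a basis of $H^0(L(D_w))$, and $\psi^*$ is a row of sections of $L^\vee(D_w)$. Thus $\psi^*\psi=\rd w$ on the diagonal, and $\psi^*(q)\psi(p)=0$ for distinct points of a finite fibre.

Multiplication by $z$ defines a rational matrix $Z(w)$, holomorphic away from the poles. It satisfies
\begin{equation}
Z\psi=z\psi\,,\qquad \psi^*Z=z\psi^*\,,\qquad \psi^*(\p_wZ)\psi=\rd z\,, \label{eigen}
\end{equation}
the last by differentiating the first. This is the matrix in \eqref{system}. In the same way, a basis $\tilde\psi$ of $H^0(L(D_z))$ gives an $n\times n$ matrix $W(z)$ with $W\tilde\psi=w\tilde\psi$, and the dual system
\begin{equation}
\hbar\,\frac{\rd\tilde\Phi}{\rd z}=-W(z)\tilde\Phi\,. \label{dual}
\end{equation}
As in \cite{SW}, the two are related by a formal Laplace transform.

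\begin{prop}
There are $r+n$ equations $(P_0+zP_1)\Phi+(\tilde P_0+w\tilde P_1)\tilde\Phi=0$, with constant matrices, which give \eqref{system} on putting $z=\hbar\,\rd/\rd w$ and eliminating $\tilde\Phi$, and give \eqref{dual} on putting $w=-\hbar\,\rd/\rd z$ and eliminating $\Phi$.
\end{prop}

\begin{proof}
Take a basis of the linear relations among the entries of $\psi,z\psi,\tilde\psi,w\tilde\psi$ in the $(r+n)$-dimensional space $H^0(L(D_w+D_z))$. Suppose that $c$ is not a pole. A section in the span of $\psi$ and also in that of $(w-c)\tilde\psi$ lies in $H^0(L(D_w-w^*c))\cong H^0(L)=0$. So these entries together form a basis. After a constant change of basis, the relations are therefore
$$z\psi=C_1\psi+(w-c)C_2\tilde\psi\,,\qquad \tilde\psi=C_3\psi+(w-c)C_4\tilde\psi\,.$$
The second determines $\tilde\psi$ rationally in $w$, and the first then becomes $z\psi=Z\psi$. The elimination never moves $z$ past a function of $w$, so it remains valid for $z=\hbar\,\rd/\rd w$. The other case is symmetric.
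\end{proof}

A {\em frame} is a nonvanishing section $s$ of the degree-zero bundle $B=L\otimes(L^\vee)^{-1}$, defined near the punctures. It identifies both $L$ and $L^\vee$ locally with $K^{1/2}$, up to a common sign. Then, as $p\to q$,
$$S(p,q)=\Bigl(\frac1{\xi(p)-\xi(q)}+\frac{J}{\rd\xi}+\cdots\Bigr)\sqrt{\rd\xi(p)\,\rd\xi(q)}\,.$$
By \eqref{szego},
\begin{equation}
J=\frac{\psi^*\rd\psi-\rd\psi^*\,\psi}{2\,\psi^*\psi}\,. \label{J}
\end{equation}
So $J$ is a holomorphic 1-form, independent of the coordinate. Replacing $s$ by $\exp(2\chi)s$ changes it to $J-\rd\chi$. In terms of the theta function and the normalized holomorphic differentials $v_j$, Fay's formula for $S$ gives $J=\sum v_j\,\p_j\log\theta$, up to a term of this kind.

The frame also gives a local form for $Z$. Near a pole, take the basis of $w_*L$ made up of the sections $\xi^k\sqrt{\rd\xi}$, $0\le k<e$, at each puncture, together with any basis at the other points of the fibre. Let $\Psi_0(x)$ be the holomorphic invertible matrix that expresses $\psi$ in this basis (or $x\psi$, if $a=\infty$). Let $C(x)$ have a block with entries $\xi_i^k\sqrt{\rd\xi_i/\rd x}$ for each puncture, and an identity block for the other points. With $\Psi=\Psi_0C$, we have
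\begin{equation}
Z\,\rd w=A\,\rd x\,,\qquad A=\Psi\Lambda\Psi^{-1}\,. \label{local}
\end{equation}
The matrix $\Lambda$ has a diagonal entry $\lambda_i$ for each singular sheet, and one holomorphic {\em regular block}. From now on, `diagonal' refers to this block form. Continuation around the pole permutes the singular sheets, and multiplies $\Psi$ on the right by a signed permutation matrix. So the matrices of the form $\Psi(\cdot)\Psi^{-1}$ below are single-valued.

On the singular sheets, the columns of $\Psi$ and the rows of $\Psi^{-1}$ are $\psi/\sqrt{\rd w}$ and $\psi^*/\sqrt{\rd w}$, up to reciprocal constants. Put $\Gamma=\Psi^{-1}\Psi'$, where a prime means $\rd/\rd x$. Its diagonal entries on these sheets are $J/\rd x$, and its regular block is holomorphic.

The block of $C$ at a puncture is $\mathrm{diag}(x^{(2k+1-e)/2e})$ times an invertible constant matrix. Put $\sigma_i=\frac12-\frac1{2e_i}$, with $e_i=1$ for the regular block. Then
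\begin{equation}
\mbox{column $i$ of $\Psi$ and row $i$ of $\Psi^{-1}$ are }O(x^{-\sigma_i}),
\qquad \Gamma=O(x^{-1})\,. \label{size}
\end{equation}
The gauge transformation by $\Psi$ takes $A$ to $\Lambda-\hbar\Gamma$. So the exponential factors of \eqref{system} on the singular sheets are the $Q_i/\hbar$.

\section{Infinitesimal deformations}\label{inf}

Fix a time $t_k$, and denote $\p_k$ by a dot. Variations $\delta$ are taken at fixed $w$ unless we say otherwise. At each pole, let $F$ be the diagonal matrix with entries $\dot Q_i$ and zero regular block. Put $f=F-\dot a\Lambda$, whose entries on the singular sheets are the values of $f_k$.

Let $M$ be a rational matrix, holomorphic away from the poles, such that at each pole
$$M=\Psi f\Psi^{-1}+R\,,\qquad R\ \mbox{holomorphic}.$$
It is unique up to a constant, which corresponds to a change of the basis $\psi$. Put
\begin{equation}
N=F'+[\Gamma,F]+\Psi^{-1}R'\Psi\,,\quad\mbox{so that}\quad
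\Psi^{-1}M'\Psi=N-\dot a\bigl(\Lambda'+[\Gamma,\Lambda]\bigr)\,. \label{N}
\end{equation}
For any matrix $N$, let $N^{\rm d}$ be its diagonal part. Let $\cD N$ be the unique matrix with zero diagonal part such that $N=N^{\rm d}+[\cD N,\Lambda]$. For the $N$ in \eqref{N}, we put $Y=\cD N$.

\begin{lemma}\label{est}
The matrices $\Psi\,\cD(\Psi^{-1}R'\Psi)\,\Psi^{-1}$ and $\Psi\,\cD([\Gamma,F])\,\Psi^{-1}$ are holomorphic at the pole. Hence so is $\Psi Y\Psi^{-1}$.
\end{lemma}

\begin{proof}
Both are single-valued, so it is enough to show that they are $o(x^{-1})$. On the $ij$ entry, $\cD$ divides by $\lambda_j-\lambda_i$. By (S2),
$$\ord(\lambda_i-\lambda_j)<1/e_i+1/e_j-1=1-2\sigma_i-2\sigma_j\,.$$
If $j$ is the regular block, $\cD$ multiplies by a matrix of size $O(1/\lambda_i)$, and $\ord\lambda_i$ satisfies the same inequality by (S1). By \eqref{size}, each of the two conjugations by $\Psi$ contributes $O(x^{-\sigma_i-\sigma_j})$. This proves the first claim. For the second, $\cD([\Gamma,F])$ is bounded, by \eqref{adm} and \eqref{size}, and $\sigma_i+\sigma_j<1$.
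\end{proof}

We turn to the nodes. Suppose that $w(p)=w(q)=w_0$ is not a pole. Then
\begin{equation}
\psi^*(q)\,\p_wM(w_0)\,\psi(p)=\rho(p,q)\,, \label{Mrho}
\end{equation}
with $\rho=\rho_k$ as in \eqref{rho}. To see this, write $\p_wM(w_0)=-\sum_a\Res_aM\,\rd w/(w-w_0)^2$. Near each pole, $M$ differs by a holomorphic matrix from the sum of $f_k\,\psi\psi^*/\rd w$ over the singular sheets. Now apply \eqref{szego} twice.

For a node $\nu=\{p_+,p_-\}$ over $w_\nu$, put
\begin{equation}
U_\nu=\frac{\rho(p_+,p_-)\,\psi(p_-)\psi^*(p_+)-\rho(p_-,p_+)\,\psi(p_+)\psi^*(p_-)}{\varpi}\,,
\qquad U=\sum_\nu\frac{U_\nu}{w-w_\nu}\,. \label{U}
\end{equation}
For a matrix $\Delta$ holomorphic at $w_\nu$, put $\pi_\pm(\Delta)=\psi^*(p_\pm)\Delta(w_\nu)\psi(p_\mp)$.

Near any point that is not a pole, the direct image splits into one summand for each point of the fibre, and $Z$ preserves the splitting. At a node, $\pi_\pm$ vanish on matrices that preserve the splitting. They also vanish on commutators of $Z$ with holomorphic matrices, because $z(p_+)=z(p_-)$. The splitting persists when $\Sigma$ varies in $\cP$ and $L$ varies. So for every such variation
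\begin{equation}
\pi_\pm(\delta Z)=0\,. \label{tangent}
\end{equation}

\begin{prop}\label{defo}
There is a first-order deformation $X$ of $(\Sigma,L,s)$ and of the bases, lying over the vector $\hbar\,\p_k$ on $\cT$, for which
\begin{equation}
\delta Z=[M+\hbar U,Z]+\hbar\,\p_wM\,, \label{lax}
\end{equation}
and for which, at each pole,
\begin{equation}
\delta\Psi\,\Psi^{-1}=R+\hbar U+\hbar\,\Psi(Y-\dot a\Gamma)\Psi^{-1}\,,\qquad
\delta\Lambda=\hbar\,(N^{\rm d}-\dot a\Lambda')\,. \label{laxlocal}
\end{equation}
\end{prop}

\begin{proof}
Let $\Delta$ be the right-hand side of \eqref{lax}. It is holomorphic at $w_\nu$, since $U_\nu$ commutes with $Z(w_\nu)$. By \eqref{szego} and \eqref{eigen},
$$\pi_\pm([U,Z])=\pi_\pm([U_\nu,\p_wZ])=-\rho(p_\mp,p_\pm)\,.$$
Here the other nodes contribute nothing: those over $w_\nu$ by the orthogonality in \eqref{szego}, and the rest because they give commutators with $Z$. So $\pi_\pm(\Delta)=0$, by \eqref{Mrho}. We shall show that $Z+\epsilon\Delta$, where $\epsilon^2=0$, comes locally from a line bundle on a deformation of $\Sigma$.

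Near a point that is not a pole, consider $\ad Z$ on the maps from one summand to another. Its determinant is the resultant of their characteristic polynomials. So it is invertible, unless the two points form a node. In that case the resultant has a simple zero, the image has codimension one, and the image is the kernel of $\pi_+$ or $\pi_-$. Thus a holomorphic conjugation makes $Z+\epsilon\Delta$ preserve the splitting. On each summand, the cokernel of $z-Z-\epsilon\Delta$ deforms a line bundle on a smooth germ of a plane curve. It is therefore a line bundle on a deformation of that germ.

Near a pole, move $a$ by $\epsilon\hbar\dot a$. At fixed $x$, the variation of $A$ is then
$$[R+\hbar U,A]+\hbar\,\Psi N\Psi^{-1}=[V,A]+\hbar\,\Psi N^{\rm d}\Psi^{-1},
\qquad V=R+\hbar U+\hbar\,\Psi Y\Psi^{-1}\,.$$
By Lemma \ref{est}, $V$ is holomorphic. So the form \eqref{local} persists, with $\Psi_0$ replaced by $(1+\epsilon V)\Psi_0$ and $\Lambda$ by $\Lambda+\epsilon\hbar N^{\rm d}$. The regular block of $N^{\rm d}$ is holomorphic, and is treated as above. On a singular sheet,
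$$N_{ii}\,\rd x=\rd\dot Q_i+O(x^{-2\sigma_i})\,\rd x=\rd\dot Q_i+O(1)\,\rd\xi\,.$$
So $Q$ changes by $\epsilon\hbar\dot Q$, and $\ell$ is unchanged. The new $\Psi_0$ defines the new frame. Passing from fixed $x$ to fixed $w$ gives \eqref{laxlocal}.

These local deformations agree on overlaps, where they are given by the eigenvalues and eigenvectors of $Z+\epsilon\Delta$. By Proposition \ref{moduli}, the resulting deformation of the curve is tangent to $\cP$.
\end{proof}

\section{Symplectic approach}

Let $\cM$ be the space of triples $(\Sigma,L,s)$ with $\Sigma\in\cP$ and $H^0(L)=0$. We identify the frames $s$ and $\exp(2\chi)s$ whenever $\sum_y\Res_y\chi\mu=0$ for all $\mu\in T_\Sigma\cP$. The fibre over $\Sigma$ is then an affine bundle of rank $m$ over the complement of the theta divisor, and $\dim\cM=2(g+m)$.

Locally on $\cM$, choose a meromorphic section $\beta$ of $B$ whose zeros $q_i$ and poles $p_i$ are simple and avoid the punctures and branch points. Following \cite{SW}, define a 1-form by
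\begin{equation}
\Theta(\delta)=\frac12\sum_i\int_{p_i}^{q_i}\mu-\frac12\sum_y\Res_y\log(\beta/s)\,\mu\,. \label{Theta}
\end{equation}
As a linear function of $\mu$, this is a covector on $\cP$. Its restriction to the holomorphic forms is half the Abel map of $B$. Changes of frame add to it arbitrary covectors that vanish on the holomorphic forms, that is, combinations of the $\rd t_k$.

So \eqref{Theta} identifies $\cM$ locally with an open set in $T^*\cP$, and $\Omega=\rd\Theta$ is symplectic. The Hamiltonian vector fields of the $t_k$ change only the frame. Since $w$ and $z$ enter only through $\mu$, the dual curve gives the same $\cM$ and the same $\Omega$.

For a single-valued function $G$ with matrix values near the poles, put
$$\la G\ra=\sum_a\Res_{x=0}\,\tr G\;\rd x\,.$$
Factors such as $\dot a$ inside the bracket take their value at the pole concerned.

\begin{prop}\label{form}
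The form $\Omega$ is independent of $\beta$. For two variations of the triple and the bases, with $u_j=\delta_j\Psi\,\Psi^{-1}$,
\begin{equation}
\Omega(\delta_1,\delta_2)=\bigl\la\,\delta_1A\;u_2-u_1\,\Psi\,\delta_2\Lambda\,\Psi^{-1}\bigr\ra\,. \label{Omega}
\end{equation}
\end{prop}

\begin{proof}
Given a local frame $s$ of $B$ anywhere on $\Sigma$, put
$$\cA_s=\frac{\psi^*\delta\psi-\delta\psi^*\,\psi}{2\,\psi^*\psi}\,.$$
The 1-form $\cA_s\,\rd w$ is holomorphic away from the punctures, even at branch points. For if $\delta^\xi$ is the variation at a fixed value of a local coordinate, then \eqref{J} gives
$$\cA_s\,\rd w=\tfrac12(\psi^*\delta^\xi\psi-\delta^\xi\psi^*\,\psi)-\delta^\xi w\;J\,.$$
The global function $\cA_\beta=\cA_s-\frac12\delta\log(\beta/s)$ is meromorphic, and $\cA_\beta\,\rd w$ has residues $\frac12\delta w(q_i)$ at $q_i$ and $-\frac12\delta w(p_i)$ at $p_i$.

On the singular sheets, the diagonal entries of $\Psi^{-1}\delta\Psi$ are the values of $\cA_s$. The regular block contributes no residue. So, with $u=\delta\Psi\,\Psi^{-1}$, the residue theorem for $z\cA_\beta\,\rd w$ gives
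\begin{align*}
\la Au\ra&=\sum_y\Res_yz\cA_s\,\rd w
=\frac12\sum_y\Res_y\delta\log(\beta/s)\,z\,\rd w-\frac12\sum_i\bigl[z\,\delta w\bigr]_{p_i}^{q_i}\\
&=\Theta(\delta)+\frac12\,\delta\Bigl(\sum_y\Res_y\log(\beta/s)\,z\,\rd w-\sum_i\int_{p_i}^{q_i}z\,\rd w\Bigr)\,.
\end{align*}
Thus $\Omega$ is the exterior derivative of $\la Au\ra$, which does not involve $\beta$. Since $\delta_1u_2-\delta_2u_1=[u_1,u_2]$, it equals
$$\la\,\delta_1A\,u_2-\delta_2A\,u_1+A[u_1,u_2]\,\ra\,.$$
Substituting $\delta_2A=[u_2,A]+\Psi\,\delta_2\Lambda\,\Psi^{-1}$ gives \eqref{Omega}. The formula applies to any two first-order deformations, because $\cP$ and the relative Picard variety are smooth, and the frames and bases can be varied freely.
\end{proof}

\section{The Hamiltonian system}

The functions $h_k$ in \eqref{ham} are well defined on $\cM$. Indeed, a change of frame adds $\hbar\sum\Res\chi\,\rd f_k$, and this equals $\hbar\sum\Res\chi\mu$ for any $\mu$ over $\p_k$. Our conventions are $\Omega(X_h,\cdot)=-\rd h$ and $\{h,h'\}=\Omega(X_h,X_{h'})$.

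\begin{thm}\label{main}
Let $\cP$ be an admissible family of separated curves.
\begin{enumerate}
\item[(a)] The Hamiltonian vector field of $h_k$ lies over $\hbar\,\p_k$, and changes $Z$ by \eqref{lax}.
\item[(b)] The Poisson brackets of the $h_k$ are given by \eqref{bracket}.
\item[(c)] If there are no nodes, the $h_k$ are in involution, and their flows are isomonodromic deformations of both \eqref{system} and \eqref{dual}. The Hamiltonians constructed from the dual curve are $h_k+\p_kG$, for a function $G$ of the times alone.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $X$ be the deformation in Proposition \ref{defo}, and let $\delta$ be any variation, with $u=\delta\Psi\,\Psi^{-1}$. Put $\hat M=M+\hbar U$. Then
$$\la[\hat M,A]\,u\ra=\la\hat M\,[A,u]\ra=\la\hat M\,\Psi\,\delta\Lambda\,\Psi^{-1}\ra-\la\hat M\,\delta A\ra\,.$$
The last term is zero, because the rational form $\tr(\hat M\,\delta Z)\,\rd w$ has no residue at the nodes, by \eqref{tangent}. Also $\tr(Y\delta\Lambda)=0$. So \eqref{laxlocal} and \eqref{Omega} give
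\begin{equation}
\Omega(X,\delta)=\bigl\la(f+\hbar\dot a\Gamma)\,\delta\Lambda+\hbar M'u\bigr\ra\,. \label{contract}
\end{equation}
We have $\delta\Gamma=\Psi^{-1}u'\Psi$, and $u+\delta a\,\Psi'\Psi^{-1}$ is holomorphic. Integrating by parts,
$$\la M'u\ra=-\la f\,\delta\Gamma\ra-\la\delta a\;\Psi^{-1}R'\Psi\,\Gamma\ra\,.$$
On the other hand,
$$h_k=\bigl\la\hbar f\Gamma-F\Lambda+\tfrac12\dot a\Lambda^2\bigr\ra\,,\qquad
\delta F=\sum_l\delta t_l\,\p_lF-\delta a\,F'\,.$$
When we add $\delta h_k$ to \eqref{contract}, the terms in $\delta\Lambda$ and $\delta\Gamma$ cancel. Since $\tr([\Gamma,F]\Gamma)=0$, what remains is
\begin{equation}
\Omega(X,\delta)+\delta h_k=\cE_k(\delta)\,,\qquad
\cE_k(\delta)=\sum_lc_{kl}\,\delta t_l+\bigl\la\delta a\,(F'\Lambda-\hbar N\Gamma)\bigr\ra\,, \label{E}
\end{equation}
where
$$c_{kl}=\bigl\la\p_lF\,(\hbar\Gamma-\Lambda)+\p_l\p_ka\,(\tfrac12\Lambda^2-\hbar\Lambda\Gamma)\bigr\ra$$
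is symmetric in $k$ and $l$. The form $\cE_k$ is a combination of the $\rd t_l$. So the Hamiltonian vector field is $X+T$, where $\Omega(T,\cdot)=-\cE_k$, and $T$ changes only the frame. This proves (a).

\medskip
(b) Use subscripts $1,2$ for the objects attached to two times. Since $T_2$ does not change $t$,
\begin{equation}
\{h_1,h_2\}=\Omega(X_1,X_2)-\cE_1(X_2)+\cE_2(X_1)\,. \label{split}
\end{equation}
By \eqref{E},
\begin{equation}
\cE_1(X_2)-\cE_2(X_1)=\hbar\bigl\la(\dot a_2F_1'-\dot a_1F_2')\Lambda\bigr\ra
+\hbar^2\bigl\la(\dot a_1N_2-\dot a_2N_1)\Gamma\bigr\ra\,. \label{EE}
\end{equation}
By \eqref{laxlocal} and \eqref{contract}, $\Omega(X_1,X_2)=\hbar I_1+\hbar^2I_2$, where
\begin{align*}
I_1&=\bigl\la f_1(N_2-\dot a_2\Lambda')+M_1'R_2\bigr\ra\,,\\
I_2&=\bigl\la\dot a_1\Gamma(N_2^{\rm d}-\dot a_2\Lambda')
+\Psi^{-1}M_1'\Psi\,(Y_2-\dot a_2\Gamma)+M_1'U_2\bigr\ra\,.
\end{align*}
In $I_1$, we have $\tr f_1[\Gamma,F_2]=0$ and $\la f_1\Psi^{-1}R_2'\Psi\ra=\la M_1R_2'\ra=-\la M_1'R_2\ra$. Hence
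$$I_1=\la f_1f_2'\ra=\bigl\la(\dot a_2F_1'-\dot a_1F_2')\Lambda\bigr\ra\,,$$
since $\la F_1F_2'\ra=\la\Lambda\Lambda'\ra=0$. In $I_2$, substitute \eqref{N} and use
$$\tr\bigl([\Gamma,\Lambda]Y_2\bigr)=-\tr\Gamma(N_2-N_2^{\rm d}),\qquad
\tr\Lambda'Y_2=0,\qquad \tr[\Gamma,\Lambda]\Gamma=0\,.$$
The terms in $\dot a_1\dot a_2$ cancel, leaving
$$I_2=\bigl\la(\dot a_1N_2-\dot a_2N_1)\Gamma\bigr\ra+\la N_1Y_2\ra+\la M_1'U_2\ra\,.$$
So \eqref{split} and \eqref{EE} give $\{h_1,h_2\}=\hbar^2\la N_1Y_2\ra+\hbar^2\la M_1'U_2\ra$.

We claim that $\la N_1\,\cD N_2\ra=0$. Expand $N_1$ and $N_2$ by \eqref{N}. The diagonal terms $F_j'$ drop out. The operator $\cD$ is skew for the trace form. So any term that contains $\Psi^{-1}R_1'\Psi$ or $\Psi^{-1}R_2'\Psi$ is, up to sign, the trace of $R_1'$ or $R_2'$ times a matrix that is holomorphic by Lemma \ref{est}. It has no residue. The remaining term is
$$\tr\bigl([\Gamma,F_1]\,\cD[\Gamma,F_2]\bigr)=-\tr\bigl(\Gamma\,(\ad F_1\circ\cD\circ\ad F_2)\Gamma\bigr)\,.$$
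The three operators commute and are skew. Their product is therefore skew, and the trace vanishes.

Finally, the residue theorem for $\tr(U_2\,\rd M_1)$ gives
\begin{equation}
\{h_1,h_2\}=-\hbar^2\sum_\nu\tr\bigl(U_{2,\nu}\,\p_wM_1(w_\nu)\bigr)\,. \label{trace}
\end{equation}
By \eqref{Mrho} and \eqref{U}, this is \eqref{bracket}.

\medskip
(c) With no nodes, the sum in \eqref{bracket} is empty and $U=0$, so \eqref{lax} is \eqref{iso}. By Lemma \ref{symm}, the same holds for the dual system, with its own Hamiltonians $\tilde h_k$ on the same symplectic manifold. It remains to compare the two sets.

Both $\rd f_k$ and $\rd\tilde f_k$ have the principal parts of a form $\mu$ over $\p_k$. So the terms in $J$ agree, and $\sum(\tilde h_k-h_k)\,\rd t_k=H-\tilde H$. Here
$$H(\delta)=\sum_y\Res_y\bigl(\delta Q\;z\,\rd w-\tfrac12\,\delta a\;z^2\rd w\bigr)$$
is a 1-form on $\cP$, with variations now taken at fixed $\xi$, and $\tilde H$ is its dual counterpart.

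Near a puncture, write $\delta_j(z\,\rd w)=\rd\kappa_j$, where $\kappa_j$ has principal part $\delta_jQ$. Then $\mu_j=\rd\phi_j$, with $\phi_j=\kappa_j-z\,\delta_ja$, and
\begin{align*}
\rd H(\delta_1,\delta_2)
&=\sum_y\Res_y\Bigl((\delta_2Q-z\,\delta_2a)\,\rd\kappa_1-(\delta_1Q-z\,\delta_1a)\,\rd\kappa_2\Bigr)\\
&=\sum_y\Res_y\phi_2\,\rd\phi_1\,.
\end{align*}
The result depends only on $\mu_1$ and $\mu_2$, so $\rd H=\rd\tilde H$. A closed combination of the $\rd t_k$ is locally the differential of a function $G(t)$. The Hamiltonian vector field of $\p_kG$ changes only the frame. Hence $h_k$ and $\tilde h_k$ move $(\Sigma,L)$ in the same way.
\end{proof}

In the JMMS case, take the time to be a finite pole $a$, with puncture $y$. Then $Q=0$ at $y$, and $z$ has a simple pole there. With $\beta=S(\cdot,y)/S(y,\cdot)$, the definition \eqref{ham} becomes
$$h=\Res_y\bigl(\tfrac12\hbar\log(\beta/s)-wz\bigr)\,\rd z\,.$$
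For $\hbar=1$, this is half the Hamiltonian of \cite{SW}, where the second term comes from a line bundle with transition function $\exp(wz)$. That paper also lets the conserved exponents $\ell$ vary, together with their conjugate variables.

\section{The effect of the nodes}\label{nodes}

By \eqref{Mrho}, \eqref{tangent} and Proposition \ref{defo}, the isomonodromic variation $[M,Z]+\hbar\,\p_wM$ is tangent to $\cM$ exactly when $U=0$. The next proposition shows that, once there is a node, this holds along a whole fibre only for deformations of the data at infinity that are induced by a polynomial Hamiltonian vector field on $\C^2$.

\begin{prop}
Suppose that $\Sigma$ has a node. Then the matrix $U$ attached to $t_k$ vanishes for every $L$ if and only if there is a polynomial in $w$ and $z$ with the same principal parts as $f_k$ at all the punctures.
\end{prop}

\begin{proof}
We have $\rho_k(p_+,p_-)=\sum_y\Res_yf_k\gamma$, where $\gamma=S(p_+,\cdot)S(\cdot,p_-)$ is a nonzero section of $K(p_++p_-)$. If $f_k$ can be replaced by a polynomial, the sum vanishes by the residue theorem, since the polynomial takes equal values at $p_\pm$. The same applies with $p_+$ and $p_-$ exchanged.

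Conversely, the zero divisor of $S(\cdot,p_-)$ determines $L$, and is part of the zero divisor of $\gamma$. So $L\mapsto[\gamma]$ has finite fibres. It maps a space of dimension $g$ to a projective space of dimension $g$, and hence the forms $\gamma$ span $H^0(K(p_++p_-))$.

The sum of these spaces over all the nodes is the space of sections of the dualizing sheaf of the curve obtained from $\Sigma$ by identifying each pair $p_\pm$. If $U$ always vanishes, $f_k$ is orthogonal to this space. By Serre duality, it has the principal parts of a regular function on the affine plane curve. Such a function is a polynomial in $w$ and $z$.
\end{proof}

\begin{prop}
For every $g\ge1$ and every positive number of nodes, there is an admissible family on which the Hamiltonians are not in involution.
\end{prop}

\begin{proof}
Take the curve $z^2=\Pi(w)^2P(w)$, where $\Pi$ and $P$ are monic, $\deg P=2g+1$, and $\Pi P$ has simple roots. There is one puncture, with $e=2$, and a node over each root $c$ of $\Pi$. The curve is separated. Let $t_1$ and $t_2$ be the coefficients of $w^{1/2}$ and $w^{3/2}$ in $Q$. Neither is the leading coefficient, so the family is admissible.

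By Mumford's description of the Jacobian less its theta divisor \cite[Ch.~IIIa]{Mu}, the line bundles $L$ correspond to the polynomial matrices
$$Z_0=\begin{pmatrix}\mathsf v&\mathsf u\\ \mathsf w&-\mathsf v\end{pmatrix},
\qquad \mathsf v^2+\mathsf u\mathsf w=P\,,$$
with $\mathsf u,\mathsf w$ monic of degrees $g,g+1$, and $\deg\mathsf v<g$. In the basis $\psi\propto(1,(\sqrt P-\mathsf v)/\mathsf u)^t$, we have $Z=\Pi Z_0$.

The matrix $M_k$ is the polynomial part of $w^{k-1/2}P^{-1/2}Z_0$. In terms of the matrix units $E_{ij}$,
$$\p_wM_1=E_{21}\,,\qquad \p_wM_2=E_{12}+(2w+{\rm const})\,E_{21}\,.$$
At a node, $U_{2,\nu}$ is off-diagonal in the eigenbasis of $Z_0(c)$, and its commutator with $\p_wZ=(\p_w\Pi)Z_0$ cancels the off-diagonal part of $\p_wM_2$. Since $Z_0^2=P$, this gives
$$U_{2,\nu}=-\frac{[\p_wM_2,Z_0]}{4P\,\p_w\Pi}\bigg|_{w=c}\,.$$
So, by \eqref{trace},
$$\{h_1,h_2\}=-\frac{\hbar^2}{2}\sum_{\Pi(c)=0}\frac{\mathsf v(c)}{P(c)\,\p_w\Pi(c)}\,.$$
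We can take $\mathsf v=1$, by factorizing $P-1$. The sum is then nonzero for generic $P$, because it tends to infinity when a root of $P$ approaches one of the points $c$.
\end{proof}

\noindent For $\Pi=1$, the same matrices are those of the first Painlev\'e hierarchy. The sum is then empty, and Theorem \ref{main}(c) applies.

\end{document}
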